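\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rmq}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bmm}{\mathbf m}
\newcommand{\br}{\mathbf r}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title{A linear approach to quotients of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

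\begin{document}

\begin{abstract}
Let $(A,G)$ be a stable admissible pair, formed by a skew-symmetrizable matrix
and a group of automorphisms. Dupont showed that orbit mutations of $A$ project
onto mutations of $A/G$, so that $\mathcal A(A/G)$ is contained in the
projection $\pi(\mathcal A(A))$. We give a short proof in which a single
identity between vectors accounts for the exchange matrices, the cluster
variables and the $G$-invariance of the seeds. For Dynkin quivers, we also
obtain stability and the equality $\mathcal A(A/G)=\pi(\mathcal A(A))$ without
cluster categories and without enumerating a mutation class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} are built from a
skew-symmetrizable matrix by iterating an operation called mutation. Many of
their properties were first established for skew-symmetric matrices. As in Lie
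theory, one can often pass to the non-simply-laced case by taking the quotient
by a group of symmetries.

The basic result on this construction is due to Dupont
\cite[Theorem 2.24 and Corollary 2.25]{Dupont}. It says that, for a stable
admissible pair $(A,G)$, mutating along a whole $G$-orbit and then projecting
amounts to mutating once in the quotient. A textbook account for quivers is in
\cite[\S4.4]{FWZ}. Versions without a group appear in \cite{FG,FST}, and further
variants in \cite{HL,Zhou,Silberberg,ES}.

The proof in \cite{Dupont} is elementary, but it consists of several separate
computations. One compares the entries of two matrices, which are double sums
over two orbits and are matched by means of the group action. Another regroups
the factors of the exchange relations. Two more show that the matrix and the
cluster remain $G$-invariant. The most compact treatment of the matrices that we
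know, by Huang and Li \cite[Lemma 2.5]{HL}, goes through the same double sums
and leaves the variables to a separate argument.

In this paper, we replace these computations by one. The mutation at $k$, of the
matrix as well as of the cluster, is expressed by two vectors $\br_k^+$ and
$\br_k^-$, and admissibility gives at once
$$\pi(\br_k^{\pm})=\br_{\pi(k)}^{\pm}.$$
It then suffices to apply $\pi$ to the mutation rule. No double sum occurs and
the group plays no role. For this reason the same statement applies with an
element of $G$ in place of $\pi$, and this yields the $G$-invariance. The proof
uses only the definition of mutation.

Writing mutation linearly is not new. The vectors $\br_k^\pm$ encode the
elementary matrices used by Berenstein, Fomin and Zelevinsky in
\cite[proof of Lemma 3.2]{BFZ}. Our argument is modelled on the classical fact
that a product of simple reflections along an orbit induces a simple reflection
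of the folded root system (see \cite{Stembridge} and
\cite[Remark 3.11]{Dupont}). The idea of replacing orbits by the fibres of a map
is taken from \cite{FG,FST}.

Section \ref{section:preliminaries} fixes the notation and puts the mutation
rule in linear form. Section \ref{section:orbit} contains the proof of the main
result (Theorem \ref{theorem:main} and Corollary \ref{corol:main}). Section
\ref{section:finite} is a complement. There we deduce Dupont's sharper result
for Dynkin quivers from two standard facts on finite type, neither of which
involves automorphisms.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Cluster algebras}

Let $I$ be a finite set and $(\be_i)_{i\in I}$ the canonical basis of $\Z^I$.
For $\bmm\in\Z^I$, we write $[\bmm]_+=(\max(m_i,0))_{i\in I}$ and
$\bx^{\bmm}=\prod_i x_i^{m_i}$.

A matrix $A=(a_{ij})\in M_I(\Z)$ is \emph{skew-symmetrizable} if
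$d_ia_{ij}=-d_ja_{ji}$ for some positive rational numbers $d_i$. We denote its
$j$-th column by $\ba_j$. We draw an arrow $i\to j$ when $a_{ij}>0$, or
equivalently when $a_{ji}<0$. There are no loops and no $2$-cycles.

Let $\bu=(u_i)_{i\in I}$ be indeterminates. A \emph{seed} is a pair $(A,\bx)$
where $A$ is skew-symmetrizable and $\bx=(x_i)_{i\in I}$ freely generates the
field $\Q(\bu)$. Its \emph{mutation} at $k$ is the seed
$\mu_k(A,\bx)=(A',\bx')$ with $x_j'=x_j$ for $j\neq k$ and
$$x_kx_k'=\bx^{[\ba_k]_+}+\bx^{[-\ba_k]_+},\qquad
a_{ij}'=\begin{cases}
-a_{ij}&\text{if }k\in\{i,j\},\\
a_{ij}+\frac12\bigl(a_{ik}|a_{kj}|+|a_{ik}|a_{kj}\bigr)&\text{otherwise.}
\end{cases}$$
The \emph{cluster variables} are the $x_i$ in the seeds obtained from $(A,\bu)$
by iterated mutation, and we only consider such seeds. They form a set $\Cl(A)$,
which generates the \emph{cluster algebra} $\mathcal A(A)$ over $\Z$.

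Let $p:I\to J$ be a map of finite sets and $\bv=(v_c)_{c\in J}$ be
indeterminates. We use the same letter $p$ for the linear map
$\be_i\mapsto\be_{p(i)}$, which adds up the coordinates in each fibre, and for
the substitution $u_i\mapsto v_{p(i)}$. This substitution is a ring homomorphism
on the ring of rational functions defined at $(1,\ldots,1)$. By induction, every
cluster variable is defined and positive at this point, so it is a unit of that
ring.

\subsection{Mutations in linear form}

For $k\in I$ and a sign $\eps$, we set
$$\br_k^\eps=\br_k^\eps(A)=[\eps\ba_k]_+-2\be_k .$$

\begin{lem}\label{lem:linear}
Let $(A,\bx)$ be a seed and $K\subset I$ a set with no arrow between its
elements. Mutating once at each element of $K$, in any order, gives the seed
$\mu_K(A,\bx)=(A',\bx')$ where
\begin{align}
x_k'&=x_k\bigl(\bx^{\br_k^+}+\bx^{\br_k^-}\bigr),
  &\ba_k'&=-\ba_k &&(k\in K),\label{eq:in}\\
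x_j'&=x_j,
  &\ba_j'&=\ba_j+\sum_{k\in K}a_{kj}\,\br_k^{\eps_k}&&(j\notin K).\label{eq:out}
\end{align}
In \eqref{eq:out}, $\eps_k$ is any sign such that $\eps_ka_{kj}\geq0$.
\end{lem}

\begin{proof}
For $K=\{k\}$ this is the definition: if $|a_{kj}|=\eps a_{kj}$, then $\mu_k$
adds $a_{kj}[\eps a_{ik}]_+$ to $a_{ij}$ for $i\neq k$, and adds $-2a_{kj}$ to
$a_{kj}$. If $l$ is another element of $K$, then $a_{kl}=a_{lk}=0$. Hence
$\mu_k$ changes neither row $l$, nor column $l$, nor any variable in the
exchange relation at $l$. So the changes made by the various $\mu_k$ simply add
up.
\end{proof}

\section{Orbit mutations}\label{section:orbit}

\subsection{Automorphisms and quotient matrices}

We recall the terminology of \cite{Dupont}. An \emph{automorphism} of a
skew-symmetrizable matrix $A\in M_I(\Z)$ is a permutation $g$ of $I$ with
$a_{gi,gj}=a_{ij}$ for all $i,j$. Let $G$ be a group of automorphisms of $A$.
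The \emph{projection} $\pi:I\to I/G$ sends $i$ to its orbit $\mathbf i$, and
thus sends $u_i$ to $v_{\mathbf i}$. The \emph{quotient matrix} $A/G$ has
entries $b_{\mathbf i\mathbf j}=\sum_{i\in\mathbf i}a_{ij}$. In other words, its
column of index $\mathbf j$ is $\pi(\ba_j)$, for any $j\in\mathbf j$.

The matrix $A/G$ is skew-symmetrizable. Indeed, after averaging over $G$ we may
assume that $d_i=d_{\mathbf i}$ only depends on the orbit. Summing
$d_ia_{ij}=-d_ja_{ji}$ over $\mathbf i\times\mathbf j$ then shows that the
numbers $d_{\mathbf i}/|\mathbf i|$ skew-symmetrize $A/G$. We take $(A/G,\bv)$
as the initial seed of $\mathcal A(A/G)$.

\begin{defi}
The pair $(A,G)$ is \emph{admissible} if no path of length $1$ or $2$ has both
ends in the same orbit. In that case, the \emph{orbit mutation}
$\mu_{\mathbf k}^G$ is the operation $\mu_K$ of Lemma \ref{lem:linear} for
$K=\mathbf k$. The pair is \emph{stable} if it remains admissible along every
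sequence of orbit mutations.

A seed $(S,\bx)$ is \emph{$G$-invariant} if $(S,G)$ is admissible and
$g(x_i)=x_{gi}$ for all $g\in G$ and $i\in I$. Its \emph{projection} is
$\pi(S,\bx)=\bigl(S/G,(\pi(x_i))_{\mathbf i\in I/G}\bigr)$.
\end{defi}

\subsection{Maps between seeds}

Projection and invariance are two instances of the following relation.

\begin{defi}
Let $(A,\bx)$ and $(B,\by)$ be seeds indexed by $I$ and $J$. We say that
$p:I\to J$ \emph{maps $(A,\bx)$ to $(B,\by)$} if
$$p(\ba_j)=\bb_{p(j)}\quad\text{and}\quad p(x_j)=y_{p(j)}
\qquad\text{for all }j\in I.$$
In this case $p(\bx^{\bmm})=\by^{p(\bmm)}$ for all $\bmm\in\Z^I$.
\end{defi}

\begin{exmp}\label{exmp:two}
The map $\pi$ maps a $G$-invariant seed $\Sigma$ to a seed $\overline\Sigma$
exactly when $\overline\Sigma=\pi(\Sigma)$. A permutation $g$ maps $(A,\bx)$ to
itself exactly when $g$ is an automorphism of $A$ and $g(x_i)=x_{gi}$ for all
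$i$.
\end{exmp}

\begin{lem}\label{lem:key}
Assume that $p$ maps $(A,\bx)$ to $(B,\by)$, and that no path of length $1$ or
$2$ in $A$ has both ends in the same fibre of $p$. Let $c\in J$ and
$K=p^{-1}(c)$. Then $p$ maps $(A',\bx')=\mu_K(A,\bx)$ to
$(B',\by')=\mu_c(B,\by)$.
\end{lem}

\begin{proof}
A column of $A$ never takes opposite signs on a fibre, because
$a_{ij}>0>a_{i'j}$ means $i\to j\to i'$. Hence
$p([\eps\ba_k]_+)=[\eps\,p(\ba_k)]_+$. Writing $\br_c^\eps$ for
$\br_c^\eps(B)$, we get
\begin{equation}\label{eq:key}
p(\br_k^\eps)=\br_c^\eps\qquad\text{for all }k\in K.
\end{equation}
For $k\in K$, applying $p$ to \eqref{eq:in} gives
$$p(x_k')=y_c\bigl(\by^{\br_c^+}+\by^{\br_c^-}\bigr)=y_c',
\qquad p(\ba_k')=-\bb_c=\bb_c'.$$
For $j\notin K$, the variables $x_j$ and $y_{p(j)}$ do not change. Since $K$ is
a fibre, one sign $\eps$ satisfies $\eps a_{kj}\geq0$ for all $k\in K$. These
entries add up to $b_{c,p(j)}$, so $\eps b_{c,p(j)}\geq0$ as well. Applying $p$
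to \eqref{eq:out} thus gives
\[p(\ba_j')=\bb_{p(j)}+b_{c,p(j)}\,\br_c^\eps=\bb_{p(j)}'.\qedhere\]
\end{proof}

\begin{corol}\label{corol:sym}
Assume that a permutation $g$ maps a seed $\Sigma$ to itself. Let $K=gK$ be a
set with no arrow between its elements. Then $g$ maps $\mu_K(\Sigma)$ to itself.
\end{corol}

\begin{proof}
The fibres of $g$ are points, so the condition on paths always holds. Applying
Lemma \ref{lem:key} once for each element of $K$, we see that $g$ maps
$\mu_K(\Sigma)$ to $\mu_{gK}(\Sigma)=\mu_K(\Sigma)$.
\end{proof}

\subsection{Mutations of the quotient}

\begin{theorem}[{\cite[Theorem 2.24]{Dupont}}]\label{theorem:main}
Let $A$ be skew-symmetrizable and $(A,G)$ a stable admissible pair. For any
orbits $\mathbf i_1,\ldots,\mathbf i_n$, the seed
$\Sigma_n=\mu^G_{\mathbf i_n}\circ\cdots\circ\mu^G_{\mathbf i_1}(A,\bu)$ is
$G$-invariant, and
$$\pi(\Sigma_n)=\mu_{\mathbf i_n}\circ\cdots\circ\mu_{\mathbf i_1}(A/G,\bv).$$
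\end{theorem}

\begin{proof}
By stability, the matrix of each $\Sigma_n$ forms an admissible pair with $G$.
By Example \ref{exmp:two}, we have to show that every $g\in G$ maps $\Sigma_n$
to itself and that $\pi$ maps $\Sigma_n$ to the right-hand side. Both statements
hold for $n=0$ by definition. They pass from $n$ to $n+1$ by Corollary
\ref{corol:sym} and Lemma \ref{lem:key} respectively.
\end{proof}

\begin{corol}[{\cite[Corollary 2.25]{Dupont}}]\label{corol:main}
If $(A,G)$ is a stable admissible pair, then each seed of $\mathcal A(A/G)$ has
the form $\pi(\Sigma)$ for a $G$-invariant seed $\Sigma$ of $\mathcal A(A)$.
Hence $\Cl(A/G)\subset\pi(\Cl(A))$, and $\mathcal A(A/G)$ is a $\Z$-subalgebra
of $\pi(\mathcal A(A))$.
\end{corol}

\begin{proof}
The right-hand side in Theorem \ref{theorem:main} runs over all seeds of
$\mathcal A(A/G)$, and $\pi$ is a ring homomorphism.
\end{proof}

This completes the proof of the main result. We end the section by looking at
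what happens without stability.

\begin{rmq}\label{rmq:loss}
Let $S$ be obtained from an admissible pair by one orbit mutation. By Corollary
\ref{corol:sym}, $G$ acts on $S$ by automorphisms. There is no arrow of $S$
inside an orbit, since a new arrow $i\to j$ between non-adjacent vertices can
only come from a path $i\to k\to j$. So $(S,G)$ can only fail to be admissible
through a path $i\to l\to gi$.
\end{rmq}

\begin{rmq}
Stability is also necessary. Let $(S,\bx)$ be the first non-admissible seed in a
sequence of orbit mutations, and let $l$ be as in Remark \ref{rmq:loss}. By
Lemma \ref{lem:key}, $\pi$ still maps $(S,\bx)$ to the corresponding seed
$(B,\by)$ of $\mathcal A(A/G)$. But column $l$ takes opposite signs on an orbit,
so \eqref{eq:key} becomes $\pi(\br_l^\pm)=\br_{\pi(l)}^\pm+\bd$, with the same
vector $\bd\neq0$ for both signs. Therefore
$\pi(x_l')=\by^{\bd}\,y'_{\pi(l)}\neq y'_{\pi(l)}$.
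\end{rmq}

\section{The finite type case}\label{section:finite}

In this section, $Q$ is an orientation of a connected simply-laced Dynkin
diagram with vertex set $I$, and $G$ is any group of automorphisms of $Q$. We
identify quivers with their skew-symmetric matrices. We use two results of Fomin
and Zelevinsky.
\begin{enumerate}
\item[(F1)] Every matrix mutation-equivalent to $Q$ has its entries in
$\{0,\pm1\}$ \cite[Theorem 1.8]{FZ2}.
\item[(F2)] If $I=I_0\sqcup I_1$ and all arrows of $Q$ go from $I_0$ to $I_1$,
then every cluster variable lies in a seed obtained by applying $\mu_{I_0}$ and
$\mu_{I_1}$ alternately, starting with either one
\cite[Proposition 11.1(1)]{FZ4}.
\end{enumerate}
Since $Q$ is a tree, it has a \emph{height function} $h:I\to\Z$, such that
$h(j)=h(i)+1$ for every arrow $i\to j$. For $g\in G$, the function $h\circ g-h$
is constant and has sum zero. So $h$ is constant on orbits, and $(Q,G)$ is
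admissible.

\subsection{Stability}

The next statement is proved type by type in \cite[Proposition 2.22]{Dupont},
with an inspection of the mutation class for $\mathbb E_6$. We use instead an
equivariant version of the quasi-Cartan companions of Barot, Geiss and
Zelevinsky \cite{BGZ}, in the form of Parsons' companion bases \cite{Parsons}.
The rule for mutating the basis comes from these papers.

\begin{prop}\label{prop:stable}
The pair $(Q,G)$ is stable.
\end{prop}

\begin{proof}
The Cartan matrix of $Q$ defines a positive definite $G$-invariant form $(-,-)$
on $\Z^I$. Let $A$ be mutation-equivalent to $Q$. Call a basis $(\beta_i)$ of
$\Z^I$ \emph{adapted} to $A$ if, for all $i,j\in I$ and $g\in G$,
$$(\beta_i,\beta_i)=2,\qquad(\beta_i,\beta_j)\equiv a_{ij}\pmod 2,
\qquad g\beta_i=\beta_{gi}.$$
For $i\neq j$, the Cauchy--Schwarz inequality gives $|(\beta_i,\beta_j)|\leq1$,
so that $|(\beta_i,\beta_j)|=|a_{ij}|$ by (F1). The canonical basis is adapted
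to $Q$. Assume that $(A,G)$ is admissible and has an adapted basis, and let
$A'=\mu_K(A)$ for an orbit $K$. By induction, it suffices to show that $A'$ has
the same two properties.

The $\beta_k$ with $k\in K$ are pairwise orthogonal. Set
$$\beta_j'=\beta_j-\sum_{k\in K,\ a_{kj}>0}(\beta_j,\beta_k)\,\beta_k .$$
The change of basis is unitriangular, and $g\beta_j'=\beta_{gj}'$. Each
$\beta_j'$ is the image of $\beta_j$ under a product of reflections, so
$(\beta_j',\beta_j')=2$. Modulo $2$, we have
$$(\beta_i',\beta_j')\equiv
a_{ij}+\sum_{k\in K}\bigl([-a_{ik}]_+\,a_{kj}+a_{ik}\,[a_{kj}]_+\bigr).$$
The right-hand side equals $a_{ij}'$ if $i,j\notin K$, and $-a_{ij}'$ otherwise.
Thus $(\beta_i')$ is adapted to $A'$.

Suppose that $(A',G)$ is not admissible. By Remark \ref{rmq:loss}, $A'$ is
$G$-invariant, has no arrow inside an orbit, and has a path $i\to l\to gi$. As
there are no $2$-cycles, $g$ moves both $i$ and $l$, and these lie in different
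orbits. The only automorphisms of order greater than $2$ of a Dynkin diagram are
the rotations of $\mathbb D_4$, which move a single orbit. Hence $g^2=1$. Put
$$s=(\beta_i',\beta_l')=(\beta_{gi}',\beta_{gl}')=\pm1,\qquad
t=(\beta_l',\beta_{gi}')=(\beta_{gl}',\beta_i')=\pm1.$$
Since $(\beta_i',\beta_{gi}')=(\beta_l',\beta_{gl}')=0$, the non-zero vector
$w=\beta_i'-s\beta_l'+st\beta_{gi}'-t\beta_{gl}'$ satisfies $(w,w)=8-8=0$. This
contradicts positive definiteness.
\end{proof}

\subsection{Projection of the cluster variables}

\begin{theorem}[{\cite[Theorem 3.13]{Dupont}}]
We have $\pi(\Cl(Q))=\Cl(Q/G)$, and therefore
$\pi(\mathcal A(Q))=\mathcal A(Q/G)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:stable} and Theorem \ref{theorem:main}, it suffices to
show that every cluster variable of $\mathcal A(Q)$ is reached by orbit
mutations.

The vertices of maximal height are sinks and form a union of orbits. Mutating at
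all of them only reverses the arrows ending there. Lowering their height by $2$
gives a $G$-invariant height function for the new quiver. This decreases
$\max h-\min h$ as long as it is at least $2$. So orbit mutations lead to an
orientation of the same diagram on which $h$ takes at most two values. Its level
sets $I_0$ and $I_1$ are unions of orbits, hence $\mu_{I_0}$ and $\mu_{I_1}$ are
products of orbit mutations. We conclude by (F2), applied to this orientation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGZ} M.~Barot, C.~Geiss and A.~Zelevinsky, \emph{Cluster algebras of
finite type and positive symmetrizable matrices}, J. London Math. Soc.
\textbf{73} (2006), 545--564.

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras
III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005),
1--52.

\bibitem{Dupont} G.~Dupont, \emph{An approach to non-simply-laced cluster
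algebras}, J. Algebra \textbf{320} (2008), 1626--1661. Statement numbers refer
to the four-section version of arXiv:math/0512043.

\bibitem{ES} I.~Eisner and S.~Stella, \emph{Exotic cluster structures on
$Sp_{2n}$}, arXiv:2611.22053.

\bibitem{FST} A.~Felikson, M.~Shapiro and P.~Tumarkin, \emph{Cluster algebras of
finite mutation type via unfoldings}, arXiv:1006.4276.

\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Cluster $\mathcal X$-varieties,
amalgamation and Poisson-Lie groups}, arXiv:math/0508408.

\bibitem{FWZ} S.~Fomin, L.~Williams and A.~Zelevinsky, \emph{Introduction to
cluster algebras. Chapters 4--5}, arXiv:1707.07190.

\bibitem{FZ1} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I:
Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{FZ2} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: Finite type
classification}, Invent. Math. \textbf{154} (2003), 63--121.

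\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV:
Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem{HL} M.~Huang and F.~Li, \emph{Unfolding of acyclic sign-skew-symmetric
cluster algebras and applications to positivity and $F$-polynomials},
arXiv:1609.05981.

\bibitem{Parsons} M.~J.~Parsons, \emph{Companion bases for cluster-tilted
algebras}, arXiv:1111.0450.

\bibitem{Silberberg} L.~Silberberg, \emph{Folding of cluster algebras and
quantum toroidal algebras}, arXiv:2601.02221.

\bibitem{Stembridge} J.~R.~Stembridge, \emph{Folding by automorphisms}, notes,
2008.

\bibitem{Zhou} Y.~Zhou, \emph{Weyl groups and cluster structures of families of
log Calabi-Yau surfaces}, arXiv:1910.05762.

\end{thebibliography}

\end{document}
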